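\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\KL}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Mo}{\mathcal M_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathsf e}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}

\title{Random moments and random spectral measures\\ on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
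\maketitle

\begin{abstract}
We study the random moment problem on an arbitrary compact set, where canonical
moments are not available. A uniform point of any moment space is the moment
vector of the spectral measure of a unitarily invariant random matrix model. For
the moments of degree at most $n$ on a non-pluripolar compact subset of $\R^d$,
we prove a large deviation principle whose speed is the number of moments and
whose rate function is the reversed Kullback information with respect to the
equilibrium measure. No regularity of the set is needed. The central limit
theorem of Chang, Kemperman and Studden extends to compact subsets of the line,
but fails for a compact set in each dimension $d\ge2$.
\end{abstract}

\section{Introduction}

Our purpose is to carry the link between random moments and random matrices, and
the large deviations that come with it, from the interval and the circle to all
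compact sets.

Chang, Kemperman and Studden \cite{CKS} showed that the first coordinates of a
uniform point of the $n$-th moment space of $[0,1]$ converge to the moments of
the arcsine law, with Gaussian fluctuations. Gamboa and Lozada-Chang \cite{GL}
proved the corresponding large deviation principle (LDP), and Lozada-Chang
\cite{L} considered the circle. Gamboa and Rouault \cite{GR} then realized
uniform moments as those of a random spectral measure
\[
\sum_{i=1}^N w_i\,\delta_{x_i},
\]
whose weights have a Dirichlet distribution and are independent of the
eigenvalues $x_i$. For the circular and Jacobi $\beta$-ensembles they proved that
this measure satisfies the LDP with speed $N$ and rate function
$\frac\beta2\KL(\nu|\cdot)$. Here $\KL$ is the Kullback information and $\nu$ is
the uniform or the arcsine law \cite[Theorem 5.3]{GR}.

Later work has gone in two directions. Random moments have been studied for
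matrix measures \cite{GNRW}, for non-uniform distributions \cite{DTV1} and under
constraints \cite{DTV2}, by means of independent canonical coordinates on an
interval or on the circle. The LDP for spectral measures has been extended to
general potentials, to several cuts and to high temperature
\cite{GNR1,GNR2,GNR3,GN}, starting from explicit models on the line or the
circle. In several variables, the closest work is the part of \cite{L} on the
standard simplex, where the reference measure is the uniform one (see Remark
\ref{rem:ex}). We know of no earlier result that identifies even the limit of a
uniform moment vector for a general compact subset of the line, or for a ball.

We replace canonical moments by two elementary geometric facts. First, a
triangulation of the moment space produces a spectral measure with Dirichlet
weights and uniform moments, whatever the compact set $K$ (Theorem
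\ref{th:lift}). The distribution of its support points is not explicit. Second,
the Rogers--Shephard inequality shows that these points are nevertheless rigid
(Theorem \ref{th:rigid}).

Our main results are Theorems \ref{th:main} and \ref{th:poly}. Let
$K\subset\R^d$ be compact and non-pluripolar in $\C^d$. For $d=1$ this means
positive capacity, and for any $d$ it holds if $K$ has an interior point. Let
$\mu_n$ be any random probability measure on $K$ whose moments of degree at most
$n$ are uniformly distributed. Then
\[
(\mu_n)\ \text{satisfies the LDP with speed }\binom{n+d}{d}
\text{ and rate function }\KL(\mu_K|\cdot),
\]
where $\mu_K$ is the equilibrium measure of $K$. For an arbitrary infinite compact
set, the LDP holds if and only if the Fekete points have a limit distribution,
which then takes the place of $\mu_K$. The LDP is in fact proved for all sequences
of function spaces that are almost stable under multiplication, and for every
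Dirichlet parameter. On the way we find a necessary and sufficient form of the
LDP for Dirichlet weights (Proposition \ref{pr:dir}), which contains Proposition
5.2 and Theorem 5.3 of \cite{GR}.

One would like the central limit theorem of \cite{CKS} to be as general as the
LDP. We prove it on the line (Theorem \ref{th:clt}), and we show that it is false
in this generality for every $d\ge2$ (Theorem \ref{th:counter}). We do not know
whether it holds for regular sets such as the cube.

Section \ref{s:not} collects the tools and Section \ref{s:mom} describes the
moment spaces. The spectral measures are constructed in Section \ref{s:spec}.
Section \ref{s:ldp} deals with large deviations and Section \ref{s:fluct} with
fluctuations.

\section{Notations and some useful facts}\label{s:not}

Throughout, $K$ is a compact metric space and $C(K)$ is the space of real
continuous functions, with the uniform norm. We put $\osc f=\max f-\min f$ and
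$\mu(f)=\int f\,d\mu$. The set $\Mo(K)$ of probability measures carries the weak
topology.

The Kullback information $\KL(\nu|\mu)$ equals $\int\log(d\nu/d\mu)\,d\nu$ if
$\nu\ll\mu$, and $+\infty$ otherwise. It satisfies \cite[Lemma 6.2.13]{DZ}
\begin{equation}\label{DV}
\KL(\nu|\mu)=\sup_{g\in C(K)}\{\nu(g)-\log\mu(e^g)\}.
\end{equation}
It does not increase when both measures are restricted to a finite partition.
By (\ref{DV}), for $\sigma\in\Mo(K)$ and $0<\eps<1$,
\begin{equation}\label{mix}
\KL(\nu|(1-\eps)\mu+\eps\sigma)\le\KL(\nu|\mu)-\log(1-\eps).
\end{equation}

Fix a base of the topology of $\Mo(K)$. Since this space is compact, random
measures $\mu_n$ satisfy the LDP with speed $N=N_n$ and lower semicontinuous rate
function $I$ if and only if, for every $\mu$,
\begin{equation}\label{local}
\inf_{G\ni\mu}\limsup_n\frac1N\log\PP(\mu_n\in G)\le-I(\mu)
\le\inf_{G\ni\mu}\liminf_n\frac1N\log\PP(\mu_n\in G),
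\end{equation}
where $G$ runs over the base \cite[Section 4.1]{DZ}. The rate function is then
good and unique.

Let $\gamma_1,\dots,\gamma_N$ be independent Gamma variables with parameter
$a>0$, and let $\Gamma$ be their sum. The vector $w=(\gamma_i/\Gamma)_i$ is
independent of $\Gamma$ and has the Dirichlet distribution $\Dir_N(a)$, which is
uniform on the simplex when $a=1$. For $p_1,\dots,p_N>0$ this gives the classical
identity (see \cite{CR})
\begin{equation}\label{CRid}
\E\Big(\sum_iw_ip_i\Big)^{-aN}=\E\exp\sum_i\gamma_i(1-p_i)=\prod_ip_i^{-a}.
\end{equation}

Finally, let $A$ be a convex body in an $N$-dimensional space, and let $\pi$ be a
linear surjection with kernel of dimension $r$. Write $|\cdot|$ for Lebesgue
measures, normalized so that Fubini's formula holds. Let $s_\pi(A)$ be the largest
$r$-dimensional volume of a fibre $A\cap\pi^{-1}(u)$. Then
\begin{equation}\label{RS}
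|A|\le|\pi A|\,s_\pi(A)\le\binom Nr|A|.
\end{equation}
The first inequality is Fubini's theorem. The second is due to Rogers and
Shephard \cite{RS}.

\section{Moment spaces and uniform probability}\label{s:mom}

\subsection{The general setting}

Let $V\subset C(K)$ be a subspace of finite dimension $N\ge2$ that contains the
constants. The moment vector $m(\mu)\in V^*$ of a measure $\mu$ is the linear form
$v\mapsto\mu(v)$. We write $\ev_x=m(\delta_x)$. The moment space is
\[
M=\{m(\mu):\mu\in\Mo(K)\}=\conv\{\ev_x:x\in K\}.
\]
As the $\ev_x$ span $V^*$, this is a convex body in the hyperplane
$\{m:m(1)=1\}$. It therefore carries a uniform probability, which does not depend
on a basis of $V$. For $f\in C(K)$ we define the \emph{defect}
\[
r(f)=N-\dim\{v\in V:fv\in V\}.
\]
For a sequence of spaces $V_n$ we use the symbols $N_n$, $M_n$, $r_n$, and we often
write $N$ for $N_n$. The centroid of $M_n$ is denoted by $\bar m_n$.

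\begin{defi}
The sequence $(V_n)$ satisfies condition (F) if $N_n\to\infty$ and there is a
dense subspace $\A$ of $C(K)$ such that every $f\in\A$ belongs to $V_n$ for large
$n$ and satisfies $r_n(f)=o(N_n)$. We then say that \emph{the centroids converge
to} $\nu\in\Mo(K)$ if $\bar m_n(f)\to\nu(f)$ for all $f\in\A$.
\end{defi}

This is a F\o lner condition, of the kind used in Szeg\H o-type theorems
\cite{Be}. By compactness of $\Mo(K)$, every subsequence has a further subsequence
along which the centroids converge.

\subsection{The polynomial case}

By the \emph{polynomial case} we mean that $K\subset\R^d$ is an infinite compact
set, that $V_n$ consists of the restrictions to $K$ of the polynomials of degree at
most $n$, and that $\A=\bigcup_nV_n$. By Hilbert's theorem, $N_n$ is for large $n$ a
polynomial in $n$. Its degree $\delta\ge1$ is the dimension of the Zariski closure
of $K$. If $f$ has degree at most $k\le n$, then $fV_{n-k}\subset V_n$, and so
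\begin{equation}\label{defect}
r_n(f)\le N_n-N_{n-k}\le C_K\,kN_n/n .
\end{equation}
Thus (F) holds. The interval gives the Hausdorff moment spaces. The circle in
$\R^2$ gives the trigonometric ones, with $N_n=2n+1$.

A Fekete configuration is a point $(y_1,\dots,y_N)\in K^N$ that maximizes
$|\det(\ev_{y_1},\dots,\ev_{y_N})|$. We choose one for each $n$ and put
$\varphi_n=N^{-1}\sum_i\delta_{y_i}$. Suppose that $K$ is non-pluripolar in $\C^d$.
Then $N_n=\binom{n+d}d$, and a theorem of Berman, Boucksom and Witt Nystr\"om
\cite[Theorem A]{BBW} states that $\varphi_n$ converges weakly to the equilibrium
measure $\mu_K$. This is the normalized Monge--Amp\`ere measure of the regularized
extremal function of $K$. For $d=1$ it is the equilibrium measure of logarithmic
potential theory, and the convergence is classical.

\section{Random spectral measures with uniform moments}\label{s:spec}

In this section the space $V$ is fixed.

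\subsection{Lifting the uniform probability}

\begin{defi}
A \emph{lift} of $V$ is a random point $(x_1,\dots,x_N)\in K^N$ such that, for an
independent $w$ with distribution $\Dir_N(1)$, the moment vector of
$\sum_iw_i\delta_{x_i}$ is uniform on $M$. The $x_i$, which need not be distinct,
are called the nodes.
\end{defi}

\begin{theo}\label{th:lift}
Every space $V$ has a lift.
\end{theo}

\begin{proof}
Let $(K_j)$ be an increasing sequence of finite sets with dense union, such that
the $\ev_x$, $x\in K_1$, span $V^*$. Triangulate the polytope
$M^j=\conv\{\ev_x:x\in K_j\}$, using only vertices of the form $\ev_x$ with
$x\in K_j$. Pick a simplex of dimension $N-1$ with probability proportional to its
volume, and let $\ev_{x^j_1},\dots,\ev_{x^j_N}$ be its vertices. Then
$\sum_iw_i\ev_{x^j_i}$ is uniform on $M^j$.

The $M^j$ increase and their union contains the relative interior of $M$. Hence
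their uniform probabilities converge to that of $M$. Since $K^N$ is compact, $x^j$
converges in distribution along a subsequence. The limit is a lift, because
$(x,w)\mapsto\sum_iw_i\ev_{x_i}$ is continuous.
\end{proof}

For $K\subset\R^d$, let $U$ be a Haar unitary matrix of size $N$, independent of
the nodes, and let $x_{i,k}$ be the $k$-th coordinate of $x_i$. The Hermitian
matrices
\[
H_k=U\diag(x_{1,k},\dots,x_{N,k})U^*,\qquad k=1,\dots,d,
\]
commute. Their joint spectral measure at the first basis vector is
$\sum_i|U_{1i}|^2\delta_{x_i}$, and $(|U_{1i}|^2)_i$ has distribution $\Dir_N(1)$.
This spectral measure therefore has uniform moments. For $[0,1]$, explicit lifts
are given by \cite[Theorem 4.8]{GR}, where an atom with Dirichlet parameter $2$
should be read as a double node.

\begin{rem}
On the circle, \cite[Theorem 4.1]{GR} asserts that the first $N-1$ moments of the
spectral measure of $\mathrm{CUE}_N$ are uniform. This relies on a Jacobian from
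\cite{L} in which a square is missing, as noted in \cite{GNRW}. Indeed, under
$\mathrm{CUE}_3$ the first moment has density proportional to $1-|z|^2$. The
uniform probability on $\{|t_2-t_1^2|\le1-|t_1|^2\}$ gives $(1-|z|^2)^2$ instead.
Theorem \ref{th:lift} provides a correct lift of $n$ trigonometric moments, by a
unitary matrix of size $2n+1$. The LDP of \cite{GR} for the circular ensembles is
not affected.
\end{rem}

\subsection{Rigidity of the nodes}

Fix any lift. For $Q\in C(K)$ put
\[
S(Q)=\sum_{i=1}^NQ(x_i),\qquad \Psi(Q)=\log\E\,e^{S(Q)-\E S(Q)} .
\]
The function $\Psi$ is convex, nonnegative and $2N$-Lipschitz. It vanishes at $0$
and is unchanged when a constant is added to $Q$. We shall control it through the
convex bodies
\[
A(Q)=\conv\big(\{0\}\cup\{e^{Q(x)}\ev_x:x\in K\}\big)\subset V^* .
\]
Volumes of weighted bodies play a similar role in \cite{BB}, at a coarser scale.

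\begin{lem}\label{lem:lap}
For every $Q\in C(K)$ we have $\E\,e^{S(Q)}\le|A(Q)|/|A(0)|$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the cone generated by $M$, and let
$\|m\|_Q=\inf\{t>0:m\in tA(Q)\}$ for $m\in\mathcal C$. Then $\|m\|_0=m(1)$ and
$\int_{\mathcal C}e^{-\|m\|_Q}dm=N!\,|A(Q)|$.

Let the $\gamma_i$ be independent standard exponential variables, independent of
the nodes, and put $Y=\sum_i\gamma_i\ev_{x_i}$. This is a uniform point of $M$
multiplied by an independent Gamma variable with parameter $N$. So $Y$ has density
$e^{-m(1)}/(N!\,|A(0)|)$ on $\mathcal C$. Moreover
$\|Y\|_Q\le\sum_i\gamma_ie^{-Q(x_i)}$. By (\ref{CRid}),
\[
\frac{|A(Q)|}{|A(0)|}=\E\,e^{Y(1)-\|Y\|_Q}
\ge\E\exp\sum_i\gamma_i\big(1-e^{-Q(x_i)}\big)=\E\,e^{S(Q)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:vol}
Let $Q\in C(K)$ and $r=r(e^Q)$. Then
\[
|A(Q)|\,|A(-Q)|\le\binom Nr^2e^{r\osc Q}\,|A(0)|^2 .
\]
\end{lem}

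\begin{proof}
Put $q=e^Q$ and $V'=\{v\in V:qv\in V\}$. Define $\pi,\pi':V^*\to(V')^*$ by
\[
(\pi m)(v)=m(v),\qquad(\pi'm)(v)=m(qv).
\]
Both maps are transposes of injections, so they are onto, with kernels of
dimension $r$. Since $\pi'\ev_x=q(x)\,\pi\ev_x$, we have
\[
\pi A(Q)=\pi'A(0),\qquad\pi'A(-Q)=\pi A(0).
\]
Also $A(Q)\subset e^{\max Q}A(0)$ and $A(-Q)\subset e^{-\min Q}A(0)$. Use the same
Lebesgue measure on $(V')^*$ for both maps. The first inequality in (\ref{RS})
gives
\[
|A(Q)|\le|\pi'A(0)|\,e^{r\max Q}s_\pi(A(0)),\qquad
|A(-Q)|\le|\pi A(0)|\,e^{-r\min Q}s_{\pi'}(A(0)).
\]
Multiply these bounds. Then apply the second inequality in (\ref{RS}) to $A(0)$,
once with $\pi$ and once with $\pi'$.
\end{proof}

\begin{theo}\label{th:rigid}
Every lift has the following properties.
\begin{enumerate}
\item If $Q\in C(K)$ and $r=r(e^Q)$, then
$\Psi(Q)+\Psi(-Q)\le2\log\binom Nr+r\osc Q$.
\item If $f\in C(K)$, $\|f\|\le\frac12$ and $r=r(f)$, then
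$\Psi(f)\le4r\log(5N/r)$. The bound is read as $0$ when $r=0$.
\end{enumerate}
\end{theo}

\begin{proof}
Since $\Psi(Q)+\Psi(-Q)=\log\big(\E e^{S(Q)}\,\E e^{-S(Q)}\big)$, the first claim
follows from the two lemmas.

For the second, let $q_\theta=|1+e^{i\theta}f|^2=1+2f\cos\theta+f^2$, so that
$\osc\log q_\theta\le\log9$. The space $V'=\{v\in V:fv\in V\}$ has codimension $r$
in $V$, and $\{v\in V':fv\in V'\}$ has codimension at most $r$ in $V'$. Hence
$\rho:=r(q_\theta)\le2r$. Using $\binom N\rho\le(eN/\rho)^\rho$, we get from the
first claim
\[
\Psi(\pm\log q_\theta)\le2\rho\log(3eN/\rho)\le4r\log(5N/r).
\]
Here we used that the middle expression increases with $\rho$ on $[0,3N]$. The
power series of the logarithm shows that
\[
f=\frac1{2\pi}\int_0^{2\pi}\cos\theta\,\log q_\theta\,d\theta .
\]
The claim follows by convexity of $\Psi$.
\end{proof}

\section{Large deviations}\label{s:ldp}

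\subsection{Random measures with Dirichlet weights}

The implication from i) to the LDP below, for $\nu$ with full support, is
essentially \cite[Proposition 5.2]{GR}. We need to allow any support, and the exact
condition turns out to be simple.

\begin{prop}\label{pr:dir}
Let $a>0$, $\nu\in\Mo(K)$ and $N=N_n\to\infty$. For each $n$, let
$(x_1,\dots,x_N)$ be a random point of $K^N$, and let $w$ be independent of it with
distribution $\Dir_N(a)$. Put $L_n=N^{-1}\sum_i\delta_{x_i}$ and
$\mu_n=\sum_iw_i\delta_{x_i}$. Then $(\mu_n)$ satisfies the LDP with speed $N$ and
rate function $a\KL(\nu|\cdot)$ if and only if both of the following hold:
\begin{itemize}
\item[i)] $N^{-1}\log\E\,e^{NL_n(f)}\to\nu(f)$ for all $f\in C(K)$;
\item[ii)] $N^{-1}\log\PP(\text{each }U_j\text{ contains some }x_i)\to0$ for all
nonempty open sets $U_1,\dots,U_k$.
\end{itemize}
\end{prop}

\begin{proof}
By (\ref{CRid}), for $g\in C(K)$,
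\begin{equation}\label{CR2}
\E\,\mu_n(e^g)^{-aN}=\E\,e^{-aNL_n(g)} .
\end{equation}
We first assume i) and ii) and check (\ref{local}).

\emph{Upper bound.} Given $\mu$, $g$ and $\eta>0$, let
$G=\{\xi:\xi(e^g)<e^\eta\mu(e^g)\}$. Markov's inequality, (\ref{CR2}) and i) give
\[
\limsup N^{-1}\log\PP(\mu_n\in G)\le a\big(\eta+\log\mu(e^g)-\nu(g)\big).
\]
We conclude with (\ref{DV}).

\emph{Lower bound.} Let $G$ be an open neighbourhood of $\mu$, and let $\sigma$ be
a probability measure with full support. For small $\eps$ the measure
$\mu'=(1-\eps)\mu+\eps\sigma$ lies in $G$.

There are finite Borel partitions $E_1,\dots,E_k$ of $K$ with arbitrarily small
mesh whose cells have nonempty interior and $\nu$-null boundary. To build one, take
a maximal $h$-separated set and give to each of its points a ball of radius less
than $h/2$. Then distribute the rest of $K$ using the balls of a radius in $(h,2h)$,
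taken in order. Both radii are chosen so that the spheres are $\nu$-null.

Put $s_j=\mu'(E_j)>0$. If the mesh is small, and then $\eta$ is small, every $\xi$
with $\max_j|\xi(E_j)-s_j|\le\eta$ belongs to $G$. Put $\theta_j=L_n(E_j)$ and
consider the event
\[
\Omega_n=\{\theta_j>0\text{ and }|\theta_j-\nu(E_j)|\le\eta\text{ for all }j\}.
\]
Apply i) to $tf$ for large $t$. By Markov's inequality, the probability that $L_n$
lies outside a fixed neighbourhood of $\nu$ decays faster than any exponential in
$N$. Together with ii), this gives $\PP(\Omega_n)=e^{-o(N)}$.

Given the $x_i$, and on $\Omega_n$, the vector $(\mu_n(E_j))_j$ has the Dirichlet
distribution with parameters $aN\theta_j\ge a$. By Stirling's formula, its density
at $t$ is
\[
\exp\Big(-aN\sum_j\theta_j\log(\theta_j/t_j)+O(\log N)\Big),
\]
uniformly in $\theta$ and for $t$ near $s$. Integrate over
$\max_j|t_j-s_j|\le\eta$ and let $\eta\to0$ after $n\to\infty$. We obtain
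\[
\liminf\frac1N\log\PP(\mu_n\in G)\ge-a\sum_j\nu(E_j)\log\frac{\nu(E_j)}{s_j}
\ge-a\KL(\nu|\mu').
\]
It remains to use (\ref{mix}) and let $\eps\to0$.

\emph{Converse.} Assume the LDP. By (\ref{CR2}) and Varadhan's lemma,
\[
\frac1N\log\E\,e^{-aNL_n(g)}\longrightarrow
-a\inf_\mu\{\log\mu(e^g)+\KL(\nu|\mu)\}=-a\nu(g).
\]
The last equality follows from (\ref{DV}), the infimum being attained at
$\mu=e^{-g}\nu/\nu(e^{-g})$. This is i). The open set
$\{\xi:\xi(U_j)>0\text{ for all }j\}$ contains $(1-\eps)\nu+\eps\sigma$, whose rate
is at most $-a\log(1-\eps)$. This gives ii).
\end{proof}

When $\nu$ has full support, ii) follows from i). An LDP for $L_n$ with speed $N^2$
and unique minimizer $\nu$ implies i). So \cite[Theorem 5.3]{GR} is recovered for
all $\beta>0$.

\subsection{Uniform moments and their spectral measures}

\begin{theo}\label{th:main}
Assume (F). For each $n$, let $\mu_n$ be any random probability measure on $K$
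whose moment vector is uniform on $M_n$.
\begin{enumerate}
\item The sequence $(\mu_n)$ satisfies an LDP with speed $N_n$ if and only if the
centroids converge. If they converge to $\nu$, the rate function is
$\KL(\nu|\cdot)$.
\item Suppose that the centroids converge to $\nu$. Take any lifts of the $V_n$ and
independent $\Dir_{N_n}(a)$ weights, with $a>0$. Then $\sum_iw_i\delta_{x_i}$
satisfies the LDP with speed $N_n$ and rate function $a\KL(\nu|\cdot)$.
\end{enumerate}
\end{theo}

\begin{proof}
We begin with the second claim, by checking the conditions of Proposition
\ref{pr:dir}. Let $\nu_n=\E L_n$. Its moment vector is $\bar m_n$, so
$\nu_n\to\nu$ weakly.

For $f\in C(K)$ we have $\log\E\,e^{NL_n(f)}=N\nu_n(f)+\Psi_n(f)$. Given $\eta>0$,
choose a positive $q\in\A$ with $\|f-\log q\|\le\eta$. As $r_n(q)=o(N)$, we have
$\log\binom N{r_n(q)}=o(N)$. Theorem \ref{th:rigid} then gives
\[
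0\le\Psi_n(f)\le\Psi_n(\log q)+2\eta N\le2\eta N+o(N).
\]
This proves i).

For ii), pick $y_j\in U_j$ and a continuous $g_j\ge0$ that vanishes outside $U_j$
and satisfies $g_j(y_j)=1$. Put $\sigma=k^{-1}\sum_j\delta_{y_j}$. Fix
$\eps\in(0,1)$ and choose $f_j\in\A$ with $\|f_j-g_j\|<\eps/(2k)$. Let $n$ be so
large that all the $f_j$ are in $V_n$.

Give the nodes $\Dir_N(1)$ weights, and call $\xi$ the resulting measure. With
probability $(1-\eps)^{N-1}$, the uniform point $m(\xi)$ falls in the homothetic
copy $(1-\eps)M_n+\eps\,m(\sigma)$ of $M_n$. In that case
$\xi(f_j)>\eps/k-\eps/(2k)$, so $\xi(g_j)>0$ for all $j$. Each $U_j$ then contains a
node. As $\eps$ is arbitrary, ii) follows.

We turn to the first claim. The open sets defined by finitely many functions of
$\A$ form a base of the topology of $\Mo(K)$. For such a set $G$ and large $n$, the
probability $\PP(\mu_n\in G)$ depends only on the distribution of $m(\mu_n)$. If the
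centroids converge, the LDP thus follows from (\ref{local}) and the second claim
with $a=1$.

Conversely, suppose that an LDP holds with rate function $I$. Every subsequential
limit $\nu$ of the centroids satisfies $I=\KL(\nu|\cdot)$, so it is the unique zero
of $I$. Hence the centroids converge.
\end{proof}

\subsection{Relation with the equilibrium measure}

\begin{theo}\label{th:poly}
In the polynomial case, $\bar m_n(f)-\varphi_n(f)\to0$ for every polynomial $f$.
Hence the measures $\mu_n$ of Theorem \ref{th:main} satisfy an LDP with speed $N_n$
if and only if $(\varphi_n)$ converges. In particular, if $K\subset\R^d$ is
non-pluripolar, they satisfy the LDP with speed $\binom{n+d}d$ and rate function
$\KL(\mu_K|\cdot)$.
\end{theo}

\begin{proof}
Let $(y_i)$ be the Fekete configuration, and let $D$ be the volume of the
parallelepiped spanned by the $\ev_{y_i}$. By Cramer's rule, each $\ev_x$ has
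coordinates of modulus at most $1$ in this basis. So $|A(0)|\le2^ND$.

The body $A(Q)$ contains the simplex with vertices $0$ and $e^{Q(y_i)}\ev_{y_i}$.
So $|A(Q)|\ge De^{N\varphi_n(Q)}/N!$. Lemma \ref{lem:lap} and Jensen's inequality
give $|A(-Q)|\ge e^{-N\nu_n(Q)}|A(0)|$, where $\nu_n=\E L_n$ for some lift.

Insert these bounds in Lemma \ref{lem:vol}, and repeat with $Q$ and $-Q$ exchanged.
Since $\binom Nr^22^NN!\le(8N)^N$, we find
\[
N\,|\varphi_n(Q)-\nu_n(Q)|\le r_n(e^Q)\osc Q+N\log(8N).
\]
Take $Q=k\log q$, where $q$ is a polynomial positive on $K$ and
$k=\lfloor\sqrt n\rfloor$. By (\ref{defect}), for large $n$,
\[
|\varphi_n(\log q)-\nu_n(\log q)|\le C_q\frac kn+\frac{\log(8N)}k\longrightarrow0 .
\]
The functions $\log q$ are dense in $C(K)$, so $\varphi_n-\nu_n\to0$ weakly. The
other claims follow from Theorem \ref{th:main} and \cite[Theorem A]{BBW}.
\end{proof}

\begin{rem}\label{rem:ex}
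For a cube, $\mu_K$ is a product of arcsine laws. For the unit ball its density is
proportional to $(1-|x|^2)^{-1/2}$, and for the standard simplex it is the Dirichlet
distribution with all parameters $1/2$ (see \cite{BT,Ba}). On spheres and tori the
centroids are invariant under a transitive group, so Theorem \ref{th:main} applies
with the invariant probability.

For the simplex, the reference measure is thus not the uniform measure that appears
in \cite{L}. As we understand it, the random point of \cite{L} is drawn from a set
of truncated completely monotone multisequences, which is larger than $M_n$.
\end{rem}

\begin{rem}
The support of $\mu_K$ may be smaller than $K$, for instance when $K$ has isolated
points. For the invariant ensembles of \cite{GNR1,GNR2}, atoms outside the support
of the equilibrium measure add a term to the rate function. There is no such term
here, because convexity of $M_n$ forces condition ii).
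\end{rem}

\section{Fluctuations}\label{s:fluct}

We stay in the polynomial case, and $\mu_n$ has uniform moments on $M_n$. Recall
that $N\asymp n^\delta$.

\subsection{Central limit theorem and moderate deviations}

\begin{theo}\label{th:clt}
Suppose that the centroids converge to $\nu$, which can always be arranged by
passing to a subsequence. Let $f$ be a polynomial and
$\sigma^2=\nu(f^2)-\nu(f)^2$.
\begin{enumerate}
\item If $\delta=1$, in particular if $K\subset\R$, then
$\sqrt N\,(\mu_n(f)-\bar m_n(f))$ converges in distribution to
$\mathcal N(0,\sigma^2)$.
\item Let $\delta$ be arbitrary. Suppose that $u_n\to0$, $u_n\sqrt N\to\infty$ and
$nu_n/\log n\to\infty$. Then $(\mu_n(f)-\bar m_n(f))/u_n$ satisfies the LDP with
speed $Nu_n^2$ and rate function $x\mapsto\sup_\lambda(\lambda x-\lambda^2\sigma^2/2)$.
\end{enumerate}
\end{theo}

\begin{proof}
For $n\ge\deg f$ we may take $\mu_n=\Gamma^{-1}\sum_i\gamma_i\delta_{x_i}$, where
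the $x_i$ form a lift and the $\gamma_i$ are standard exponential. By Theorem
\ref{th:rigid}, (\ref{defect}) and convexity, each polynomial $h$ has constants
$t_h,C_h>0$ such that, for large $n$,
\begin{equation}\label{psi}
\Psi_n(th)\le C_h\,|t|\,N\frac{\log n}n\qquad(|t|\le t_h).
\end{equation}
Jensen's inequality then gives $\E|L_n(h)-\bar m_n(h)|=O(\log n/n)$.

When $\delta=1$, this error is $o(N^{-1/2})$. Moreover
\[
\sqrt N\,(\mu_n(f)-L_n(f))=\frac N\Gamma\cdot\frac1{\sqrt N}
\sum_i(\gamma_i-1)\big(f(x_i)-L_n(f)\big).
\]
Given the nodes, the normalized sum has independent centred terms with bounded
coefficients. Its conditional variance $L_n(f^2)-L_n(f)^2$ tends to $\sigma^2$ in
probability, and $N/\Gamma\to1$. Lyapunov's theorem proves the first claim.

For the second, put $g=f-\bar m_n(f)$ and $T=\sum_i\gamma_ig(x_i)$. Fix
$\lambda\in\R$ and let $t=\lambda u_n$. Integrating the $\gamma_i$ gives
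\[
\log\E\,e^{tT}=\log\E\,e^{-S(\log(1-tg))}
=\frac{Nt^2}2\,\bar m_n(g^2)+\Psi_n\Big(tg+\frac{t^2g^2}2\Big)+O(N|t|^3).
\]
Up to a constant, the argument of $\Psi_n$ is a combination of $f$ and $f^2$ with
coefficients $O(u_n)$. By convexity and (\ref{psi}), the middle term is
$O(u_nN\log n/n)=o(Nu_n^2)$. The G\"artner--Ellis theorem gives the stated LDP for
$T/(Nu_n)$.

Finally $\mu_n(f)-\bar m_n(f)=T/\Gamma$, and $\Gamma/N$ concentrates at $1$ with
speed $N\gg Nu_n^2$. So $T/(\Gamma u_n)$ and $T/(Nu_n)$ are exponentially
equivalent.
\end{proof}

Since the first claim holds for all polynomials, any finite family of moments is
asymptotically jointly normal. On the line the centroid can often be replaced by
the equilibrium measure. Let $t_N$ be the least uniform norm on $K$ of a monic
polynomial of degree $N$. The Widom factor is $W_N=t_N/\capa(K)^N\ge1$.

\begin{prop}\label{pr:widom}
Let $K\subset(-R,R)$ be compact with positive capacity, and let $N=n+1$. Then
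\[
|\bar m_n(x^k)-\mu_K(x^k)|\le4kR^k\,\frac{\log(2NW_N)}N\qquad(1\le k\le n).
\]
\end{prop}

\begin{proof}
We make a particular choice of triangulation in the proof of Theorem \ref{th:lift}.
Assume that $K_j$ has more than $N$ points, and let
$P=\conv\{(x,x^2,\dots,x^N):x\in K_j\}$. A lower facet of $P$ corresponds to a monic
polynomial of degree $N$ that is nonnegative on $K_j$ and vanishes at the vertices
of the facet. So the facet is a simplex, and the polynomial is
$\omega(z)=\prod_i(z-x_i)$. The projections $\Delta$ of the lower facets triangulate
$M^j$.

Let $y\in K_j$. The pyramids with apex $(y,\dots,y^N)$ over these facets have
disjoint interiors and volumes $\omega(y)|\Delta|/N$. Two probability measures on
$K$ with the same first $n$ moments have $N$-th moments that differ by at most
$2t_N$. Thus $|P|\le2t_N|M^j|$, and $\E|\omega(y)|\le2Nt_N$. Letting $j\to\infty$,
we get a lift for which this bound holds at all $y\in K$.

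With $\nu_n=\E L_n$, the function
\[
u(z)=\E\log|\omega(z)|=N\int\log|z-x|\,d\nu_n(x)
\]
is subharmonic and grows like $N\log|z|$. By Jensen's inequality it is at most
$\log(2Nt_N)$ on $K$. Compare it, by the maximum principle, with $N$ times the Green
function $\int\log|z-x|\,d\mu_K(x)-\log\capa(K)\ge0$. This gives
\[
F(z):=N\int\log|z-x|\,d(\nu_n-\mu_K)(x)\le\log(2NW_N)\qquad(z\notin K).
\]
Now
\[
F(Re^{i\theta})=-N\sum_{k\ge1}\frac{(\nu_n-\mu_K)(x^k)}{kR^k}\cos k\theta
\]
has mean zero. So the mean of its modulus is at most $2\log(2NW_N)$, and each cosine
coefficient is at most twice as large.
\end{proof}

Therefore $\sqrt n\,(\mu_n(f)-\mu_K(f))$ is asymptotically normal whenever
$\log W_N=o(\sqrt N)$. Andrievskii \cite[Theorem 3]{An} proved that $W_N$ grows at
most polynomially for uniformly perfect subsets of the line. This covers finite
unions of intervals and the middle-third Cantor set. For $K=[0,1]$ we recover the
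theorem of \cite{CKS}.

\subsection{Failure of the central limit theorem in higher dimension}

Let $Z$ be standard normal, and let $\mathcal U$ be independent of $Z$ and uniform
on $[-1,1]$.

\begin{theo}\label{th:counter}
For every $d\ge2$ there is a countable compact set $K\subset\R^d$, with $\delta=d$
and with convergent centroids, that has the following property. The last coordinate
$y$ satisfies $\bar m_n(y)=0$ and, along a subsequence, in distribution,
\[
n\,\mu_n(y)\longrightarrow
\begin{cases}\sqrt2\,Z+\mathcal U&\text{if }d=2,\\[2pt]
\frac d2\,\mathcal U&\text{if }d\ge3.\end{cases}
\]
\end{theo}

\begin{proof}
Let $p=(0,\dots,0,1)$. For $X\subset\{y>0\}$, let $X^\pm$ be the union of $X$ and its
mirror image in $\{y=0\}$. Let $E_n$ be the space of polynomials of degree at most
$n$ that are even in $y$. Put $e_n=\dim E_n$ and $s=e_n-e_{n-1}$. The space of all
polynomials of degree at most $n$ is $E_n\oplus yE_{n-1}$, and
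\[
N=e_n+e_{n-1}\sim\frac{n^d}{d!},\qquad s\sim\frac{n^{d-1}}{2(d-1)!}.
\]
A finite set is called unisolvent for $E_n$ if its evaluations form a basis of
$E_n^*$. A set with independent evaluations can be completed to a unisolvent one by
points of any given ball.

\emph{Construction.} We build increasing finite sets $X_j$ and radii $\rho_j$,
starting from $X_0=\{p\}$ and $\rho_1=1/2$. Given $X_{j-1}$ and $\rho_j$, choose
$n=n_j$ larger than $n_{j-1}$ and than $\#X_{j-1}$, such that the evaluations at the
points of $X_{j-1}$ are independent on $E_{n-1}$. This is possible because even
polynomials separate the points of $\{y>0\}$.

Add points of $B(p,\rho_j)$ to obtain a set $O\cup\{p\}$, with $p\notin O$, that is
unisolvent for $E_{n-1}$. Then add points $z_1,\dots,z_s$ of $B(p,\eta)$ to obtain a
set $X_j$ unisolvent for $E_n$. The radius $\eta<\rho_j$ is fixed below. Put
$z_0=p$.

\emph{The moment space of $X_j^\pm$ in degree $n$.} Write a signed measure on
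$X_j^\pm$ as a pair $(\alpha,\alpha')$ of measures on $X_j$, its upper part and its
reflected lower part. It annihilates $E_n\oplus yE_{n-1}$ if and only if
$\alpha'=-\alpha$ and $y\alpha$ annihilates $E_{n-1}$. These measures form a space
$G_\eta$ of dimension $s$, with basis given by
\[
\alpha_i=\frac1y\Big(\delta_{z_i}-\sum_{o\in O\cup\{p\}}\ell_o(z_i)\,\delta_o\Big),
\qquad1\le i\le s,
\]
where the $\ell_o\in E_{n-1}$ are the Lagrange polynomials of $O\cup\{p\}$.

Since $2e_n-s=N$, no nonzero polynomial of degree at most $n$ vanishes on $X_j^\pm$.
The moment space is the image of the standard simplex of $\R^{2e_n}$ in the quotient
$\R^{2e_n}/G_\eta$.

Regard the points as labels and let $\eta\to0$. Then $G_\eta$ converges to the space
$G_0$ spanned by the pairs $(\alpha,-\alpha)$ with
$\alpha=\delta_{z_i}-\delta_{z_0}$. Realize all the quotients on a fixed complement
of $G_0$. The images of the vertices of the simplex converge, and so do the values
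of $y$. Hence the distribution of $\mu_n(y)$ converges to the one computed with
$G_0$ and with $y=\pm1$ on the two clusters.

Modulo $G_0$, a measure on $\{z_0,\dots,z_s\}\times\{+,-\}$ is determined exactly by
its two marginals. The limiting cone is therefore the product of the orthant
$\R_+^{2\#O}$ and the cone over $\Delta_s\times\Delta_1$, where $\Delta_k$ is the
$k$-dimensional simplex. Under the density proportional to $e^{-m(1)}$, the factors
are independent and the coordinate in $\Delta_1$ is uniform. So the limiting
distribution is that of
\[
\xi_j=\frac{\sum_{o\in O}y(o)(\gamma_o-\gamma'_o)+\Gamma'\,\mathcal U}
{\sum_{o\in O}(\gamma_o+\gamma'_o)+\Gamma'} .
\]
Here the $\gamma_o,\gamma'_o$ are standard exponential, $\Gamma'$ is Gamma with
parameter $s+2$, and all the variables are independent.

\emph{Conclusion.} Fix $\eta$ so that the distributions of $n\mu_n(y)$, computed for
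$X_j^\pm$, and of $n\xi_j$ are within L\'evy distance $1/j$. Then choose
$\rho_{j+1}\le\rho_j/2$ so small that adding to $X_j^\pm$ any points within
$\rho_{j+1}$ of $\pm p$ changes the uniform probability on the moment space of degree
$n_j$ by less than $1/j$ in total variation. This is possible because that space has
nonempty interior and moves little in Hausdorff distance.

The set $K=(\bigcup_jX_j)^\pm$ is compact, countable and Zariski dense. For this
set, $n_j\mu_{n_j}(y)$ and $n_j\xi_j$ have the same limit in distribution.

We have $2\#O\sim N$, and all but at most $n$ points of $O$ satisfy
$|y(o)-1|\le\rho_j$. So the sum in the numerator of $\xi_j$, divided by $\sqrt N$,
converges in distribution to $Z$. In probability, $\Gamma'/s\to1$ and the
denominator is equivalent to $N$. Finally $ns/N\to d/2$, while $n/\sqrt N$ tends to
$\sqrt2$ if $d=2$ and to $0$ if $d\ge3$. This gives the stated limits.

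Fekete points are distinct, so every limit of $(\varphi_n)$ is carried by the two
accumulation points $\pm p$ of $K$. By Theorem \ref{th:poly} and symmetry, the
centroids converge to $(\delta_p+\delta_{-p})/2$. Symmetry also gives
$\bar m_n(y)=0$.
\end{proof}

\begin{rem}
For this set, the limit of $\sqrt N\mu_n(y)$ along $(n_j)$ is not Gaussian when
$d=2$, and the sequence is not tight when $d\ge3$. So the error $O(\log n/n)$ for
$L_n(f)-\bar m_n(f)$ is optimal up to the logarithm. For $d\ge3$ the same is true of
the threshold $\log n/n$ in Theorem \ref{th:clt}.

The example is pluripolar. For non-pluripolar sets in dimension $d\ge2$, including
the cube and the ball, we have proved the large and moderate deviations but not the
central limit theorem.
\end{rem}

\end{document}
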